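\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}\,}
\def\Re{\mathrm{Re}\,}

\begin{document}

\centerline{\Large Local operator monotonicity does not imply global:}
\medskip
\centerline{\Large several commuting variables}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
Agler, McCarthy and Young extended L\"owner's theorem to commuting tuples of
self-adjoint operators by characterizing the locally operator monotone
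functions. They left open whether such a function has to preserve the operator
order on a convex domain. This is known to be true for rectangles in the plane.
We show that it is false on the orthant, and on every bounded box, in each
dimension $d\ge3$. The counterexample is a rational function of three variables
with a quartic denominator. The proof rests on a description of
monotonicity by positive forms: order preservation requires $d+1$ positive
forms, whereas $d$ of them suffice for the local property. We also show that the
question for a fixed matrix size has a negative answer already for pairs of
$2\times2$ matrices.

\medskip\noindent
{\it Key words and phrases:}
commuting tuple, connection, locally operator monotone function, Lorentz cone,
operator monotone function, parallel sum, positive form, positive kernel,
sum of squares, transformer inequality
\end{abstract}

\tableofcontents

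\section{Introduction}\label{S-1}

L\"owner's theorem \cite{Lo} describes the functions of one variable that
preserve the order of self-adjoint operators. In the Kubo-Ando theory \cite{KA}
the non-negative ones on $\bR_+=(0,\infty)$ correspond to connections, and every
connection is assembled from parallel sums. The parallel sum, in turn, is
determined by the variational formula
\begin{equation}\label{F-1.1}
((A:B)\xi,\xi)=\inf\{(A\eta,\eta)+(B\zeta,\zeta);\ \eta+\zeta=\xi\}
\end{equation}
of \cite{AT}. Hiai and Kosaki \cite{HK} used the fact that \eqref{F-1.1} is a
statement about positive forms in order to extend connections to unbounded
operators and weights. Here a similar formula appears in a problem in several
variables.

Let $f$ be a real function on an open set $E\subseteq\bR^d$. It can be evaluated
at commuting self-adjoint tuples $S=(S_1,\dots,S_d)$ with joint spectrum in $E$.
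One calls $f$ globally operator monotone if $S_r\le T_r$ for all $r$ implies
$f(S)\le f(T)$. One calls it locally operator monotone if $f(S(t))$ has a
positive derivative whenever a curve $S(t)$ of commuting tuples has one.
On an interval the two notions agree, because $S$ and $T$ can be joined by a
segment. For $d\ge2$ the segment in general leaves the set of commuting tuples.

Agler, McCarthy and Young \cite{AMY} characterized local monotonicity, both for
operators and for matrices of a fixed size. Whether it implies global
monotonicity on convex sets was left open there. They proved that local operator
monotonicity does so for rational functions of two variables on rectangles, and
Pascoe \cite{Pas} removed the rationality assumption. Monotone functions of
non-commuting variables were described by Pascoe and Tully-Doyle \cite{PT}, and
P\'alfia \cite{Pal} represented globally monotone functions by Schur complements.
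As far as we know, the implication has remained undecided for $d\ge3$.

The purpose of this article is to disprove it. We construct a rational function
on $\bR_+^3$ that is locally but not globally operator monotone
(Theorem \ref{T-4.4}). Hence the two-variable theorem fails in every higher
dimension (Corollary \ref{C-4.5}). For a fixed matrix size the implication fails
in the first possible case, that of two variables and $2\times2$ matrices
(Theorem \ref{T-5.1}).

In \S\ref{S-2} we replace the two forms in \eqref{F-1.1} by $d+1$ positive forms
$q_0,\dots,q_d$ and show that every non-negative globally operator monotone
function on $\bR_+^d$ is obtained in this way. The form $q_0$ belongs to the
homogenizing variable. For a rational function its positivity forces a certain
polynomial to be a sum of squares. This section is close to known results, but
we prove everything that is needed. Local monotonicity makes no use of the
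positivity of $q_0$, and the task is to exploit this gap.

In \S\ref{S-3} we construct a Hermitian kernel $\alpha$ on $\bC$ such that
$\alpha(z,z)$ is not a sum of squares although the real part of
$(1+z\bar w)\alpha(z,w)$ is a positive kernel. This is the main new step. It
refines the nine-point construction of Hilbert \cite{Hi} and Robinson \cite{Ro}.
In \S\ref{S-4} we identify $\bC$ with a part of the boundary of the Lorentz cone
in $\bR^4$, and we extend the kernel to a family of forms depending linearly on a
direction in $\bR^4$. These forms are positive for all directions near the axis
of the cone, while the sum of squares condition fails for a direction near the
boundary. Three directions of the first kind and one of the second give the
counterexample. The final \S\ref{S-5}, on $2\times2$ matrices, is independent of
this construction. Some elementary facts on polynomials are collected in
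Appendix \ref{S-A}.

\section{Positive forms and operator monotone functions}\label{S-2}

We fix the terminology in \S\ref{S-2.1}. In \S\ref{S-2.2} global monotonicity is
characterized by a variational formula, and in \S\ref{S-2.3} we derive from it a
necessary condition for rational functions.

\subsection{Definitions}\label{S-2.1}

A \emph{commuting tuple in} $E\subseteq\bR^d$ is a $d$-tuple of commuting bounded
self-adjoint operators whose joint spectrum lies in $E$. Inequalities between
tuples are meant entry by entry. The following notions come from \cite{AMY}.

\begin{definition}\label{D-2.1}\rm
Let $f$ be a real $C^1$ function on an open set $E\subseteq\bR^d$.
\begin{itemize}
\item[(i)] $f$ is \emph{globally $M_n$-monotone} if $f(S)\le f(T)$ for all
commuting tuples $S\le T$ of $n\times n$ matrices in $E$. It is \emph{globally
operator monotone} if this holds for every $n$.
\item[(ii)] $f$ is \emph{locally operator monotone} if, for every $C^1$ curve
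$S(t)$ of commuting tuples in $E$ with $S'(0)\ge0$, the derivative of $f(S(t))$
at $t=0$ exists and is positive. It is \emph{locally $M_n$-monotone} if this
holds for those curves of $n\times n$ matrices for which $S(0)$ has $n$ distinct
joint eigenvalues.
\end{itemize}
\end{definition}

We use (i) for continuous $f$ as well. Since (i) involves only matrices and (ii)
allows all bounded operators, our counterexample does not depend on which of
these two classes one prefers in the definitions.

\subsection{Connections given by several positive forms}\label{S-2.2}

Let $\cL$ be a real vector space, $\pi$ a non-zero linear functional on $\cL$, and
$q_0,\dots,q_d$ positive semi-definite symmetric bilinear forms on $\cL$, which
we call \emph{positive forms}. We write $q_r(v)=q_r(v,v)$, and
$q_x=\sum_rx_rq_r$ for $x\in\Omega:=\bR_+^{d+1}$. For a positive $n\times n$
matrix $A$ and $v=\sum_jv_j\otimes\xi_j\in\cL\otimes_{\bR}\bC^n$ we set
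$$
(q_r\otimes A)(v):=\sum_{j,k}q_r(v_j,v_k)(A\xi_j,\xi_k)\ \ (\ge0).
$$

\begin{definition}\label{D-2.2}\rm
The \emph{connection} of positive matrices $A_0,\dots,A_d$ associated with these
data is the positive matrix $\sigma(A)$ given by
$$
(\sigma(A)\xi,\xi):=\inf\biggl\{\sum_{r=0}^d(q_r\otimes A_r)(v);\
(\pi\otimes1)v=\xi\biggr\}.
$$
\end{definition}

The right side is a quadratic form, because the parallelogram law passes to
quotient semi-norms. For $\cL=\bR^2$, $\pi(v)=v_0+v_1$ and $q_r(v)=v_r^2$ we
recover \eqref{F-1.1}.

\begin{lemma}\label{L-2.3}
The connection $\sigma$ is increasing in each variable. For a commuting tuple $A$
in $\Omega$ we have $\sigma(A)=F(A)$, where
\begin{equation}\label{F-2.1}
F(x)=\inf\{q_x(v);\ \pi(v)=1\},\qquad x\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $q_r\otimes A$ is non-negative and additive in
$A$. For the second, let $\{\xi_j\}$ be an orthonormal basis of joint
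eigenvectors, with joint eigenvalues $x^j$. Write
$v=\sum_j(v_j'\otimes\xi_j+v_j''\otimes i\xi_j)$. The quantity to be minimized is
$\sum_j(q_{x^j}(v_j')+q_{x^j}(v_j''))$, and the constraints are
$\pi(v_j')+i\pi(v_j'')=(\xi,\xi_j)$. So the infimum is
$\sum_jF(x^j)|(\xi,\xi_j)|^2$.
\end{proof}

A kernel $K(x,y)$ is \emph{positive} if all finite matrices $[K(x^j,x^k)]$ are
positive semi-definite. The next theorem is a variant of the representation in
\cite{Pal}, and its condition (iii) is familiar from the theory of the
Bessmertny\u{\i} class \cite{Be,KV}. The proof combines Hansen's dilation
argument \cite{Ha} with a separation argument in the style of Agler \cite{Ag}.

\begin{theorem}\label{T-2.4}
Let $f:\bR_+^d\to[0,\infty)$ be continuous, and set
$F(x):=x_0f(x_1/x_0,\dots,x_d/x_0)$ for $x\in\Omega$. The following are
equivalent:
\begin{itemize}
\item[\rm(i)] $f$ is globally operator monotone;
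\item[\rm(ii)] if $D=(D_0,\dots,D_d)$ is a tuple of diagonal matrices in $\Omega$
and $G$ is a real square matrix with $G^*D_rG\le D_r$ for all $r$, then
$G^*F(D)G\le F(D)$;
\item[\rm(iii)] there are real positive kernels $K_0,\dots,K_d$ on $\Omega$ with
\begin{equation}\label{F-2.2}
\sum_{r=0}^dx_rK_r(x,y)=F(x),\qquad x,y\in\Omega;
\end{equation}
\item[\rm(iv)] $F$ is given by \eqref{F-2.1} for some $\cL$, $\pi$ and positive
forms $q_0,\dots,q_d$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). Replacing $G$ by $D_0^{1/2}GD_0^{-1/2}$ and $D_r$ by
$D_0^{-1}D_r$, we may assume $D_0=1$. Then $G$ is a contraction. Choose an
orthogonal matrix $U$ of twice the size whose first block column consists of $G$
and $(1-G^*G)^{1/2}$. For $\eps,c>0$ and $1\le r\le d$ set
$$
S_r:=U^*(D_r\oplus\eps1)U,\qquad T_r:=(D_r+2\eps1)\oplus c1.
$$
Both are commuting tuples in $\bR_+^d$. The upper left block of $T_r-S_r$ is at
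least $\eps1$, so $S\le T$ for large $c$. Since $f\ge0$, the upper left block of
$f(S)\le f(T)$ yields
$$
G^*f(D_1,\dots,D_d)G\le f(D_1+2\eps1,\dots,D_d+2\eps1).
$$
Now let $\eps\searrow0$.

(ii)$\implies$(iii). We first observe that, for a real matrix $C$,
\begin{equation}\label{F-2.3}
C^*D_r+D_rC\ge0\ \ (0\le r\le d)\quad\implies\quad C^*F(D)+F(D)C\ge0.
\end{equation}
Indeed, after adding a small positive scalar to $C$ we may assume that the
inequalities on the left are strict. Then (ii) applies to $G=1-tC$ for small
$t>0$ and gives $C^*F(D)+F(D)C\ge tC^*F(D)C\ge0$.

Take distinct points $x^1,\dots,x^n\in\Omega$, set
$D_r:=\mathrm{diag}(x_r^1,\dots,x_r^n)$, and let $J$ be the matrix with all
entries $1$. On these points \eqref{F-2.2} reads $\sum_rD_rK_r=F(D)J$. The convex
cone of all sums $\sum_rD_rK_r$ with real $K_r\ge0$ is closed, because
$\Tr\sum_rD_rK_r$ dominates a positive multiple of $\sum_r\Tr K_r$. If $F(D)J$
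were not in this cone, there would be a real matrix $C$ with $\Tr C^*F(D)J<0$ and
$\Tr C^*D_rK\ge0$ for all $r$ and all real $K\ge0$. This contradicts
\eqref{F-2.3}, as $J\ge0$.

Thus \eqref{F-2.2} can be solved on every finite subset of $\Omega$. Any solution
satisfies $K_r(x,y)^2\le F(x)F(y)/(x_ry_r)$, so Tychonoff's theorem provides a
solution on $\Omega$.

(iii)$\implies$(iv). Let $\cL$ have a basis $\{\delta_x\}_{x\in\Omega}$, and set
$\pi(\delta_x):=1$ and $q_r(\delta_x,\delta_y):=K_r(x,y)$. By \eqref{F-2.2} we
have $q_x(\delta_x,v)=F(x)\pi(v)$ for all $v\in\cL$. Hence
\begin{equation}\label{F-2.4}
q_x(v)=F(x)+q_x(v-\delta_x)\qquad\mbox{whenever $\pi(v)=1$},
\end{equation}
which gives \eqref{F-2.1}.

(iv)$\implies$(i). By Lemma \ref{L-2.3}, $f(S)=\sigma(1,S_1,\dots,S_d)$ is
increasing in $S$.
\end{proof}

\subsection{Rational functions}\label{S-2.3}

A \emph{sum of squares} always means a finite sum of squares of real polynomials.
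Conditions of the following type appear in \cite{Kn} for rational inner functions
and in \cite{KPV} for determinantal polynomials.

\begin{proposition}\label{P-2.5}
Assume that the conditions of Theorem \ref{T-2.4} hold and that $F=N/p$, where
$N,p$ are real homogeneous polynomials of degrees $m+1,m$ and $p$ has no zero in
$\Omega$. Then the polynomial $p^2\,\partial F/\partial x_r$ is a sum of squares
for every $r=0,\dots,d$.
\end{proposition}

\begin{proof}
Taking $v=\delta_y$ in \eqref{F-2.4} we get $F(x)\le\sum_rx_rK_r(y,y)$, with
equality at $x=y$. Therefore
\begin{equation}\label{F-2.5}
K_r(y,y)=\frac{\partial F}{\partial x_r}(y).
\end{equation}
Also, \eqref{F-2.2} and symmetry give $F(x)-F(y)=\sum_r(x_r-y_r)K_r(x,y)$.
Choose maps $w_r$ from $\Omega$ into a real Hilbert space with
$(w_r(x),w_r(y))=p(x)p(y)K_r(x,y)$. For $x,a\in\Omega$ and $s,t>0$ we obtain
$$
\sum_ra_r\,(w_r(x+sa),w_r(x+ta))
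=\frac{N(x+sa)p(x+ta)-p(x+sa)N(x+ta)}{s-t}.
$$
The right side is a polynomial of degree at most $m$ in each of $s,t$, and by
\eqref{F-2.5} the equality also holds for $s=t$. Suppose that a functional
$g\mapsto\sum_jc_jg(s_j)$, with $s_j>0$, annihilates the polynomials of degree at
most $m$. Applying it in both variables gives
$\sum_ra_r\|\sum_jc_jw_r(x+s_ja)\|^2=0$. So each $s\mapsto w_r(x+sa)$ is a
vector-valued polynomial of degree at most $m$ on $\bR_+$.

Now choose a basis $a^0,\dots,a^d$ of $\bR^{d+1}$ inside $\Omega$. By Lagrange
interpolation in one variable after another, $w_r(\sum_js_ja^j)$ is a polynomial
in $(s_0,\dots,s_d)\in\bR_+^{d+1}$. Its finitely many coefficients span a
finite-dimensional space. Thus $p^2\,\partial F/\partial x_r=\|w_r\|^2$ agrees
with a sum of squares on an open set, and hence everywhere.
\end{proof}

\section{Positive kernels on the plane}\label{S-3}

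After some linear algebra in \S\ref{S-3.1}, we construct in \S\ref{S-3.2} the
kernel on which the counterexample is based.

\subsection{Preliminaries}\label{S-3.1}

Let $\cE$ be a finite-dimensional space of complex functions on a set $X$, with a
basis $\{g_j\}$. A \emph{Hermitian kernel over} $\cE$ is a function
$$
k(z,w)=\sum_{j,l}c_{jl}\,g_j(z)\overline{g_l(w)}
$$
with a Hermitian matrix $[c_{jl}]$. We call it \emph{strictly positive over}
$\cE$ if this matrix is positive definite. Equivalently,
$k(z,w)=\sum_jh_j(z)\overline{h_j(w)}$ for a finite family $\{h_j\}$ spanning
$\cE$. Consequently, if $k,k'$ are strictly positive over $\cE,\cE'$, then:
\begin{itemize}
\item $k+k'$ is strictly positive over $\cE+\cE'$;
\item $kk'$ is strictly positive over the span of $\cE\cE'$;
\item $\Re k$ is strictly positive over $\cE+\overline{\cE}$.
\end{itemize}
For a space of real functions these terms refer to its complexification.

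\begin{lemma}\label{L-3.1}
Let $Z\subseteq X$ and $\cE_0:=\{g\in\cE;\ g|_Z=0\}$. Let $k$ be a Hermitian
kernel over $\cE$ whose restriction to $Z\times Z$ is strictly positive over
$\cE|_Z$, and let $k_0$ be strictly positive over $\cE_0$. Then $k+Mk_0$ is
strictly positive over $\cE$ for all large $M$.
\end{lemma}

\begin{proof}
Extend a basis of $\cE_0$ to one of $\cE$. The added functions restrict to a
basis of $\cE|_Z$. So the matrix of $k+Mk_0$ has the form
$\begin{bmatrix}A+MA_0&B\\B^*&C\end{bmatrix}$ with $A_0$ and $C$ positive
definite. The Schur complement $A+MA_0-BC^{-1}B^*$ is positive definite for large
$M$.
\end{proof}

\subsection{A kernel built from nine points}\label{S-3.2}

We write $z=\xi+i\eta$ and regard polynomials in $\xi,\eta$ as polynomials in
$z,\bar z$. Let $\cP_{m,n}$ be the span of the $z^j\bar z^l$ with $j\le m$ and
$l\le n$, and set
\begin{align*}
\cA&:=\mathrm{span}\{z^j\bar z^l;\ j+l\le3,\ j\le2\}\subseteq\cP_{2,3},\\
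\cW&:=\mathrm{span}\{z^j\bar z^l;\ j+l\le4,\ j\le3,\ l\le3\}\subseteq\cP_{3,3}.
\end{align*}
Then $\cW=\cA+z\cA+\overline{\cA}+\bar z\overline{\cA}$. Put
$\kappa(z,w):=1+z\bar w$. If $\alpha$ is a Hermitian kernel over $\cA$, then
$\Re(\kappa\alpha)$ is a Hermitian kernel over $\cW$.

Let $Z:=\{j+il;\ j,l\in\{-1,0,1\}\}$. Define $\gamma$ on $Z$ by $\gamma(0)=4$,
$\gamma(\pm1)=\gamma(\pm i)=-2$, and $\gamma=1$ at the four corners. The
polynomial
$$
h:=(\xi^3-\xi)+i(\eta^3-\eta)=\tfrac14(\bar z^3+3z^2\bar z)-z
$$
belongs to $\cA$ and vanishes on $Z$.

\begin{lemma}\label{L-3.2}
\mbox{}
\begin{itemize}
\item[\rm(i)] Every polynomial $g$ of degree at most $3$ satisfies
$\sum_{z\in Z}\gamma(z)g(z)=0$. Conversely, every function on $Z$ satisfying this
relation is the restriction of an element of $\cA$.
\item[\rm(ii)] The elements of $\cW$ vanishing on $Z$ form the span of
$h,\ zh,\ \bar h,\ \bar z\bar h$.
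\end{itemize}
\end{lemma}

\begin{proof}
Each function $g$ on $Z$ is interpolated by a unique polynomial of degree at most
$2$ in each of $\xi,\eta$. Its coefficient of $\xi^2\eta^2$ is
$\frac14\sum_Z\gamma g$. For a polynomial $g$, the interpolant is the remainder
on division by $\xi^3-\xi$ and $\eta^3-\eta$, and this division does not raise
the total degree. Hence the relation in (i) characterizes the restrictions of
polynomials of degree at most $3$. Such a polynomial can be moved into $\cA$ by
subtracting a multiple of $\bar h$. This proves (i).

The same division shows that a polynomial of degree at most $4$ vanishing on $Z$
is $g_1h+g_2\bar h$ with $g_1,g_2$ of degree at most $1$. Among the six products
involved, only $\bar zh$ contains $\bar z^4$ and only $z\bar h$ contains $z^4$.
This proves (ii).
\end{proof}

\begin{proposition}\label{P-3.3}
There is a Hermitian kernel $\alpha$ over $\cA$ such that $\Re(\kappa\alpha)$ is
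strictly positive over $\cW$, while the real polynomial $\alpha(z,z)$ is not a
sum of squares.
\end{proposition}

\begin{proof}
By Lemma \ref{L-3.2},(i) there are $g_+,g_-\in\cA$ such that $g_\pm(1)=1$,
$g_\pm(\pm i)=-1$, and $g_\pm$ vanishes at the other seven points of $Z$. Set
$$
\beta(z,w):=(1+i)\,g_+(z)\overline{g_-(w)}+(1-i)\,g_-(z)\overline{g_+(w)}.
$$
On $Z\times Z$ this kernel vanishes unless both arguments lie in $\{1,i,-i\}$.
At these three points, taken in this order, the matrices of values are
$$
\beta=\begin{bmatrix}2&-1+i&-1-i\\-1-i&0&1+i\\-1+i&1-i&0\end{bmatrix},\qquad
\kappa=\begin{bmatrix}2&1-i&1+i\\1+i&2&0\\1-i&0&2\end{bmatrix}.
$$
Their entrywise product is
$$
\begin{bmatrix}4&2i&-2i\\-2i&0&0\\2i&0&0\end{bmatrix}.
$$
So on $Z\times Z$ the kernel $\Re(\kappa\beta)$ equals $4$ at $(1,1)$ and $0$
elsewhere. In particular, it is positive there.

Fix a strictly positive kernel $\alpha_0$ over $\cA$, and choose $\delta>0$ with
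$$
8\delta\sum_{z\in Z\setminus\{1\}}\alpha_0(z,z)<2.
$$
For $M>0$ set
$$
\alpha(z,w):=\beta(z,w)+\delta\alpha_0(z,w)+Mh(z)\overline{h(w)}.
$$
The kernel $\Re(\kappa\alpha_0)$ is strictly positive over $\cW$. Hence the
restriction of $\Re(\kappa(\beta+\delta\alpha_0))$ to $Z\times Z$ is strictly
positive over $\cW|_Z$. The real part of $\kappa(z,w)h(z)\overline{h(w)}$ is
strictly positive over the space in Lemma \ref{L-3.2},(ii). By Lemma
\ref{L-3.1} we can therefore fix $M$ so that $\Re(\kappa\alpha)$ is strictly
positive over $\cW$.

The polynomial $\alpha(z,z)$ has degree at most $6$. Suppose that it is a sum of
squares, necessarily of polynomials $g$ of degree at most $3$. Since
$\gamma(1)^2=4$ and $\sum_{Z\setminus\{1\}}\gamma^2=32$, Lemma \ref{L-3.2},(i)
and the Schwarz inequality give $g(1)^2\le8\sum_{Z\setminus\{1\}}g(z)^2$ for each
of them. Summing over $g$ we get
$$
2\le\alpha(1,1)\le8\sum_{z\in Z\setminus\{1\}}\alpha(z,z)
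=8\delta\sum_{z\in Z\setminus\{1\}}\alpha_0(z,z)<2,
$$
a contradiction.
\end{proof}

\section{Functions of three or more variables}\label{S-4}

In \S\ref{S-4.1} the kernel of Proposition \ref{P-3.3} is transferred to the
boundary of the Lorentz cone. In \S\ref{S-4.2} it is extended to the whole space,
and the main theorem follows in \S\ref{S-4.3}.

\subsection{The Lorentz cone}\label{S-4.1}

Let $V:=\bR\times\bR\times\bC\cong\bR^4$. For $x=(s,t,\zeta)\in V$ set
$$
Q(x):=st-|\zeta|^2,\qquad\ell(x):=s+t.
$$
The Lorentz cone $\Lambda:=\{x;\ Q(x)>0,\ \ell(x)>0\}$ is open and convex, and it
contains $e:=(1,1,0)$. We write $D_a$ for the derivative in the direction
$a\in V$. Set
$$
\nu(z):=(1,|z|^2,z)\quad(z\in\bC),\qquad\Gamma:=\nu(\bC),
$$
so that $Q=0$ on $\Gamma$.

Let $H_m$ be the space of real homogeneous polynomials of degree $m$ on $V$, and
let $H_{m,n}:=H_m\otimes H_n$, viewed as polynomials in $(x,y)\in V\times V$.
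A \emph{pencil} in $H_{m,n}$ is a family $\{K_a\}_{a\in V}\subseteq H_{m,n}$
depending linearly on $a$. It is \emph{symmetric} if $K_a(x,y)=K_a(y,x)$.

For $0<\eps<1$ we put
$$
e_0:=(\eps,1,0)\in\Lambda,\qquad
Y(x):=\begin{bmatrix}s+\eps t&\bar\zeta\\\zeta&s+t\end{bmatrix},\qquad
P:=\det Y=Q+s^2+\eps st+\eps t^2.
$$
The quartic $p:=QP$ is positive on $\Lambda$.

\begin{lemma}\label{L-4.1}
For a suitable $\eps\in(0,1)$ there are $N\in H_5$ and a symmetric pencil
$\{k_a\}$ in $H_{4,4}$ such that
\begin{itemize}
\item[\rm(a)] $k_x(x,y)=0$ for $x,y\in\Gamma$;
\item[\rm(b)] $k_a(x,x)=-N(x)P(x)D_aQ(x)$ for $x\in\Gamma$ and $a\in V$;
\item[\rm(c)] the restriction of $k_e$ to $\Gamma\times\Gamma$ is strictly
positive over $H_4|_\Gamma$;
\item[\rm(d)] the polynomial $(-NP\,D_{e_0}Q)\circ\nu$ on the plane is not a sum
of squares.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\alpha$ from Proposition \ref{P-3.3} and a strictly positive kernel
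$\alpha_1$ over $\cP_{2,3}$, and set $\alpha_\eps:=\alpha+\eps\alpha_1$. The
polynomials
\begin{equation}\label{F-4.1}
\alpha_\eps(z,z)\,(1+\eps|z|^2+\eps|z|^4)(1+\eps|z|^2)
\end{equation}
have degree at most $16$ and tend to $\alpha(z,z)$ as $\eps\searrow0$. By Lemma
\ref{L-A.1} we can fix $\eps$ so that \eqref{F-4.1} is not a sum of squares.
Since $\alpha_\eps(z,z)$ is a real element of $\cP_{5,5}$, Lemma \ref{L-A.2}
provides $N\in H_5$ with $N(\nu(z))=-\alpha_\eps(z,z)$. The polynomial in (d) is
then \eqref{F-4.1}.

For $a=(a_1,a_2,a_3)\in V$ consider the Hermitian kernel
$$
\kappa_a(z,w):=a_2-\bar a_3z-a_3\bar w+a_1z\bar w
$$
over $\cP_{1,0}$. Direct substitution shows
\begin{equation}\label{F-4.2}
\kappa_{\nu(z)}(z,w)=0,\qquad\kappa_a(z,z)=D_aQ(\nu(z)),\qquad\kappa_e=\kappa.
\end{equation}
The real kernel $\theta(z,w):=1+\eps\,\Re(z\bar w)+\eps|z|^2|w|^2$ is strictly
positive over $\cP_{1,1}$, and $\theta(z,z)=P(\nu(z))$. Thus
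$\theta\,\Re(\kappa_a\alpha_\eps)$ is a real symmetric kernel over $\cP_{4,4}$,
linear in $a$. Apply a linear right inverse of the restriction map of Lemma
\ref{L-A.2} in both variables. This gives a symmetric pencil in $H_{4,4}$ with
$$
k_a(\nu(z),\nu(w))=\theta(z,w)\,\Re\bigl(\kappa_a(z,w)\alpha_\eps(z,w)\bigr).
$$
Now (a) and (b) follow from \eqref{F-4.2}. Finally,
$\Re(\kappa\alpha_\eps)=\Re(\kappa\alpha)+\eps\,\Re(\kappa\alpha_1)$ is strictly
positive over $\cP_{3,3}$. Its product with $\theta$ is strictly positive over
$\cP_{4,4}$, which is (c).
\end{proof}

From now on $\eps$, $N$ and $\{k_a\}$ are fixed.

\subsection{Technical lemmas}\label{S-4.2}

The first lemma produces an identity of the type \eqref{F-2.2} for $N/p$ without
changing the pencil on $\Gamma$. A related passage from a kernel to a symmetric
pencil is used in \cite{Ku} for determinantal representations.

\begin{lemma}\label{L-4.2}
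There is a symmetric pencil $\{K_a'\}$ in $H_{4,4}$ which agrees with $\{k_a\}$ on
$\Gamma\times\Gamma$ and satisfies $K_x'(x,y)=N(x)p(y)$ for all $x,y\in V$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-4.1},(a) and Lemma \ref{L-A.2} we can write
$$
k_x(x,y)=Q(x)A(x,y)+Q(y)B(x,y),\qquad A\in H_{3,4},\ B\in H_{5,2}.
$$
Differentiate this identity in a direction $a$, once with respect to $x$ and once
with respect to $y$, and subtract the results at a point $x=y\in\Gamma$. By
symmetry the derivatives in the two arguments of $k_x$ cancel. Only the
derivative in the subscript remains, and we get
$$
k_a(x,x)=(A(x,x)-B(x,x))\,D_aQ(x),\qquad x\in\Gamma.
$$
Since $D_eQ>0$ on $\Gamma$, comparison with Lemma \ref{L-4.1},(b) shows that
$N(x)P(x)+A(x,x)-B(x,x)$ vanishes on $\Gamma$. It is therefore a multiple of $Q$,
and we can choose $B'\in H_{3,2}$ with
$$
N(x)P(x)+A(x,x)-B(x,x)=2Q(x)B'(x,x),\qquad x\in V.
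$$
This says that the polynomials
\begin{align*}
G_1(x,y)&:=-A(x,y)+Q(y)B'(x,y)\in H_{3,4},\\
G_2(x,y)&:=N(y)P(x)-B(y,x)-Q(y)B'(y,x)\in H_{2,5}
\end{align*}
agree for $x=y$. By Lemma \ref{L-A.3} there is a pencil $\{C_a\}$ in $H_{2,4}$
with $C_x(x,y)=G_1(x,y)$ and $C_y(x,y)=G_2(x,y)$. Set
$$
K_a'(x,y):=k_a(x,y)+Q(x)C_a(x,y)+Q(y)C_a(y,x).
$$
This pencil is symmetric and agrees with $\{k_a\}$ on $\Gamma\times\Gamma$.
Moreover,
$$
K_x'(x,y)=Q(x)\bigl(A(x,y)+G_1(x,y)\bigr)+Q(y)\bigl(B(x,y)+G_2(y,x)\bigr)
=N(x)Q(y)P(y).
$$
\end{proof}

To obtain positivity away from $\Gamma$ we will add a function whose denominator
is $P$ alone.

\begin{lemma}\label{L-4.3}
There are $R\in H_3$ and a symmetric pencil $\{K_a''\}$ in $H_{2,2}$ such that
$K_x''(x,y)=R(x)P(y)$ and $K_e''$ is strictly positive over $H_2$.
\end{lemma}

\begin{proof}
Denote the real coordinates of $x\in V$ by $x^{(1)},\dots,x^{(4)}$. On the real
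vector space $\bR\oplus M_2(\bC)^4$, with elements $v=(\tau,X_1,\dots,X_4)$,
consider the quadratic forms
$$
q_a(v):=c\,\ell(a)\tau^2
+\sum_{j=1}^4\bigl(2\tau a^{(j)}\,\Re\Tr X_j+\Tr X_j^*Y(a)X_j\bigr),
\qquad a\in V.
$$
Since $Y(e)$ is positive definite, we can fix $c>0$ so that $q_e$ is positive
definite. Let $\widetilde Y(x)=P(x)Y(x)^{-1}$ be the adjugate matrix, which is
linear in $x$, and set
\begin{align*}
u(x)&:=\bigl(P(x),-x^{(1)}\widetilde Y(x),\dots,-x^{(4)}\widetilde Y(x)\bigr),\\
R(x)&:=c\,\ell(x)P(x)-\sum_j(x^{(j)})^2\,\Tr\widetilde Y(x).
\end{align*}
In the bilinear form $q_x(u(x),v)$ the terms containing $X_j$ cancel, leaving
$q_x(u(x),v)=R(x)\tau$. Hence $K_a''(x,y):=q_a(u(x),u(y))$ satisfies the required
identity. As $\eps\ne1$, the real and imaginary parts of the entries of
$\widetilde Y$ span $H_1$. So the real coordinates of $u$ span $H_2$, and $K_e''$
is strictly positive over $H_2$.
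\end{proof}

\subsection{The counterexample}\label{S-4.3}

\begin{theorem}\label{T-4.4}
There is a positive rational function $f$ on $\bR_+^3$ such that
\begin{itemize}
\item[\rm(1)] $f$ is the quotient of a polynomial of degree at most $5$ by a
polynomial of degree $4$ that is positive on $[0,\infty)^3$;
\item[\rm(2)] $f$ is locally operator monotone on $\bR_+^3$;
\item[\rm(3)] $f$ is not globally operator monotone on $\bR_+^3$.
\end{itemize}
\end{theorem}

\begin{proof}
The elements of $H_4$ vanishing on $\Gamma$ form the space $QH_2$. By Lemma
\ref{L-4.1},(c) and Lemmas \ref{L-4.2}, \ref{L-4.3} and \ref{L-3.1}, we can fix
$M>0$ so that
\begin{equation}\label{F-4.3}
K_a'(x,y)+MQ(x)Q(y)K_a''(x,y)
\end{equation}
is strictly positive over $H_4$ for $a=e$. The same is then true for all $a$ in a
neighborhood of $e$ contained in $\Lambda$. Choose $e_1,e_2,e_3$ in this
neighborhood so that $e_0,e_1,e_2,e_3$ is a basis of $V$. Their convex hull is a
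compact subset of $\Lambda$, so for a large $M'>0$ the function
$$
F:=\frac{N+MQR}{p}+M'\ell
$$
is positive on it. Note that $F$ is homogeneous of degree one. Let $K_a(x,y)$ be
the sum of \eqref{F-4.3} and $M'\ell(a)p(x)p(y)$. Then $\{K_a\}$ is a symmetric
pencil, the kernels $K_{e_1},K_{e_2},K_{e_3}$ are strictly positive over $H_4$,
and
\begin{equation}\label{F-4.4}
K_x(x,y)=F(x)p(x)p(y).
\end{equation}
We define
$$
f(\lambda):=F(x(\lambda)),\qquad
x(\lambda):=e_0+\lambda_1e_1+\lambda_2e_2+\lambda_3e_3.
$$
This function is positive on $\bR_+^3$ and satisfies (1).

To prove (2), write $K_{e_r}(x,y)=\sum_jw_{rj}(x)w_{rj}(y)$ with finitely many
$w_{rj}\in H_4$, for $r=1,2,3$. Put
$u_{rj}(\lambda):=w_{rj}(x(\lambda))/p(x(\lambda))$. From \eqref{F-4.4} and
symmetry we have $F(x)-F(y)=K_{x-y}(x,y)/(p(x)p(y))$. The vector $e_0$ drops out
of $x(\lambda)-x(\mu)$, and so
$$
f(\lambda)-f(\mu)=\sum_{r=1}^3\sum_ju_{rj}(\lambda)(\lambda_r-\mu_r)u_{rj}(\mu).
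$$
Let $S,T$ be commuting tuples in $\bR_+^3$ on the same Hilbert space. The left
multiplications by the $T_r$ and the right multiplications by the $S_r$ all
commute, and the denominator of $f$ is invertible at $S$ and at $T$. We may
therefore substitute these multiplications for $\lambda$ and $\mu$ and apply the
result to the identity operator. This gives
$$
f(T)-f(S)=\sum_{r,j}u_{rj}(T)(T_r-S_r)u_{rj}(S).
$$
For a $C^1$ curve $S(t)$ with $S(0)=S$ and $S'(0)\ge0$ it follows that
$$
\frac{d}{dt}f(S(t))\Big|_{t=0}=\sum_{r,j}u_{rj}(S)\,S_r'(0)\,u_{rj}(S)\ge0.
$$

To prove (3), suppose that $f$ is globally operator monotone. Its homogenization
is $F(\sum_{r=0}^3x_re_r)$. By Proposition \ref{P-2.5} with $r=0$, the polynomial
$p^2D_{e_0}F$ is a sum of squares on $V$. On $\Gamma$ we have $p=0$ and
$D_{e_0}p=P\,D_{e_0}Q$, and the polynomial $pF$ agrees there with $N$. Hence
$$
p^2D_{e_0}F=p\,D_{e_0}(pF)-(pF)\,D_{e_0}p=-NP\,D_{e_0}Q\qquad\mbox{on $\Gamma$}.
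$$
Composing with the polynomial map $\nu$, we find that $(-NP\,D_{e_0}Q)\circ\nu$ is
a sum of squares. This contradicts Lemma \ref{L-4.1},(d).
\end{proof}

\begin{corollary}\label{C-4.5}
Let $d\ge3$, and let $E=I_1\times\dots\times I_d$ with non-empty open intervals
$I_r\ne\bR$. There is a rational function on $E$ that is locally but not globally
operator monotone.
\end{corollary}

\begin{proof}
For $E=\bR_+^d$ regard the function of Theorem \ref{T-4.4} as a function of $d$
variables. A pair $S\le T$ violating monotonicity is extended by identity
matrices. In general, take increasing linear fractional maps $\varphi_r$ of $I_r$
onto $\bR_+$. Both $\varphi_r$ and $\varphi_r^{-1}$ are operator monotone. Also,
the derivative of $\varphi_r(X(t))$ has the form $BX'(t)B$ with $B$ self-adjoint.
So composition with $(\varphi_1,\dots,\varphi_d)$ preserves local monotonicity as
well as the failure of global monotonicity.
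\end{proof}

\begin{remark}\label{R-4.6}\rm
\mbox{}
\begin{itemize}
\item[(i)] For large $c$ the kernel $K_a$ with $a=e_0+c(e_1+e_2+e_3)$ is
positive. By \eqref{F-4.4} and Theorem \ref{T-2.4}, the function $f$ is then
globally operator monotone on $(c,\infty)^3$. Thus in three variables global
operator monotonicity can be lost when the box is enlarged, although no
singularity of the function is met.
\item[(ii)] Our proof does not determine the least $n$ for which $f$ fails to be
globally $M_n$-monotone.
\end{itemize}
\end{remark}

\section{Two variables and $2\times2$ matrices}\label{S-5}

By the two-variable theorem of \cite{AMY,Pas}, the restriction $d\ge3$ in
Corollary \ref{C-4.5} cannot be removed. In this section we show that two
variables do suffice when the matrix size is fixed.

We use the following theorem of \cite{AMY}. A real $C^1$ function $f$ on an open
set $E\subseteq\bR^d$ is locally $M_n$-monotone if and only if, for any distinct
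$\lambda^1,\dots,\lambda^n\in E$, there are positive semi-definite matrices
$A_1,\dots,A_d$ with
$$
A_r(j,j)=\partial_rf(\lambda^j),\qquad
f(\lambda^j)-f(\lambda^k)=\sum_r(\lambda_r^j-\lambda_r^k)A_r(j,k).
$$
For $n=2$ this amounts to $\partial_rf\ge0$ together with
\begin{equation}\label{F-5.1}
\Phi(\lambda,\mu):=\sum_r|\Delta_r|\,a_r-(f(\lambda)-f(\mu))\ge0,
\qquad\lambda,\mu\in E,
\end{equation}
where $\Delta:=\lambda-\mu$ and
$a_r:=(\partial_rf(\lambda)\,\partial_rf(\mu))^{1/2}$.

\begin{theorem}\label{T-5.1}
There is a smooth function on $\bR_+^2$ that is locally but not globally
$M_2$-monotone.
\end{theorem}

\begin{proof}
Choose a smooth real function $\chi$ with compact support in $\bR_+^2$ such that
$\chi(2,2)=1$ and $\chi(1,3)=\chi(3,1)=0$. Set
$$
f_\eps(\lambda):=\log(1+\lambda_1+\lambda_2)-\eps\chi(\lambda),
\qquad0\le\eps\le\eps_0,
$$
where $\eps_0>0$ is so small that both partial derivatives stay positive on
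$[0,\infty)^2$.

For $\delta>0$ consider the commuting pairs
$$
S_1=\begin{bmatrix}2&1\\1&2\end{bmatrix},\quad
S_2=\begin{bmatrix}2&-1\\-1&2\end{bmatrix},\qquad
T_1=T_2=\begin{bmatrix}2+\delta&0\\0&2+\delta^{-1}\end{bmatrix}.
$$
We have $S\le T$ and $f_\eps(S)=(\log5)1$. The upper left entry of $f_\eps(T)$
tends to $\log5-\eps$ as $\delta\searrow0$. So $f_\eps$ is not globally
$M_2$-monotone for any $\eps>0$.

It remains to verify \eqref{F-5.1} for $f_\eps$ when $\eps$ is small. With
$\Delta_r^-:=\max\{-\Delta_r,0\}$ we write
$$
\Phi_\eps=\Psi_\eps+2\sum_r\Delta_r^-a_r,\qquad
\Psi_\eps:=\sum_r\Delta_ra_r-(f_\eps(\lambda)-f_\eps(\mu)).
$$
Define $t$ by $e^{2t}=(1+\lambda_1+\lambda_2)/(1+\mu_1+\mu_2)$. If $t\ge0$, then
$\Psi_0=2\sinh t-2t\ge t^3/3$. If $t<0$, then $\Phi_0\ge\sum_r|\Delta_r|a_r$.
Hence $\Phi_0\ge0$ everywhere. Since
$\sum_r|\Delta_r|=\sum_r\Delta_r+2\sum_r\Delta_r^-$, the same two estimates show
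that for every $b>0$ there is a $c>0$ with
\begin{equation}\label{F-5.2}
\Phi_0\ge c\,(|\Delta|^3+\Delta_1^-+\Delta_2^-),\qquad\lambda,\mu\in[0,b]^2.
\end{equation}

If neither point lies in the support of $\chi$, then $\Phi_\eps=\Phi_0\ge0$.
Suppose that one point lies in the support and the other tends to infinity. Then
$\sum_r|\Delta_r|a_r$ is bounded below by a positive multiple of $|\Delta|^{1/2}$,
whereas $f_\eps(\lambda)-f_\eps(\mu)=O(\log|\Delta|)$, both uniformly in $\eps$.
So there is a $b$, independent of $\eps$, such that only the pairs
$\lambda,\mu\in[0,b]^2$ remain to be considered.

The function $\Psi_\eps$ is smooth in $(\eps,\lambda,\mu)$, is $O(|\Delta|^2)$,
and changes sign when $\lambda$ and $\mu$ are exchanged. It therefore vanishes to
third order on the diagonal, and so does its derivative in $\eps$. The $a_r$ are
also smooth in $\eps$. Consequently there is a constant $C$ with
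$$
|\Phi_\eps-\Phi_0|\le C\eps\,(|\Delta|^3+\Delta_1^-+\Delta_2^-),
\qquad\lambda,\mu\in[0,b]^2.
$$
By \eqref{F-5.2} we have $\Phi_\eps\ge0$ as soon as $C\eps\le c$.
\end{proof}

\appendix

\section{Some facts on polynomials}\label{S-A}

This appendix contains three standard lemmas used in \S\ref{S-4}, with their
short proofs.

\begin{lemma}\label{L-A.1}
In a fixed number of variables, the sums of squares of degree at most $2m$ form a
closed set.
\end{lemma}

\begin{proof}
Terms of highest degree cannot cancel in a sum of squares, so only polynomials of
degree at most $m$ are squared. Let $\{g_j\}$ be a basis of these. Our set is the
image of the positive semi-definite cone under
$[c_{jl}]\mapsto\sum c_{jl}g_jg_l$. This linear map kills no non-zero element of
the cone, so the image is closed.
\end{proof}

\begin{lemma}\label{L-A.2}
The map $G\mapsto G\circ\nu$ sends $H_m$ onto the space of real-valued elements of
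$\cP_{m,m}$, and its kernel is $QH_{m-2}$. An element of $H_{m,n}$ vanishing on
$\Gamma\times\Gamma$ belongs to $Q(x)H_{m-2,n}+Q(y)H_{m,n-2}$.
\end{lemma}

\begin{proof}
The image is contained in $\cP_{m,m}$. For $l\le j\le m$ the monomial
$z^j\bar z^l$ is the restriction of $s^{m-j}t^l\zeta^{j-l}$. Taking real and
imaginary parts gives surjectivity. The kernel contains $QH_{m-2}$, and equality
follows from $\binom{m+3}{3}-\binom{m+1}{3}=(m+1)^2$. The last assertion is the
description of the kernel of a tensor product of two linear maps.
\end{proof}

\begin{lemma}\label{L-A.3}
Let $m\ge1$, and let $G_1\in H_{m+1,n}$ and $G_2\in H_{m,n+1}$ satisfy
$G_1(x,x)=G_2(x,x)$. Then there is a pencil $\{C_a\}$ in $H_{m,n}$ with
$C_x(x,y)=G_1(x,y)$ and $C_y(x,y)=G_2(x,y)$.
\end{lemma}

\begin{proof}
Use real coordinates $x_1,\dots,x_4$ on $V$. Splitting one factor $x_j$ off each
monomial of $G_1$, we get a pencil $\{C_a'\}$ with $C_x'(x,y)=G_1(x,y)$. The
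polynomial $G_2(x,y)-C_y'(x,y)$ vanishes for $x=y$. Two monomials of the same
bidegree that coincide for $x=y$ are connected by successive exchanges of a factor
$x_jy_l$ for $x_ly_j$. Hence
$$
G_2(x,y)-C_y'(x,y)=\sum_{j<l}(x_jy_l-x_ly_j)B_{jl}(x,y),
\qquad B_{jl}\in H_{m-1,n}.
$$
The pencil $C_a:=C_a'+\sum_{j<l}(x_ja_l-x_la_j)B_{jl}$ has both properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} J.~Agler, On the representation of certain holomorphic functions
defined on a polydisc, {\it Oper. Theory Adv. Appl.} {\bf 48} (1990), 47--66.

\bibitem{AMY} J.~Agler, J.~E.~McCarthy and N.~J.~Young, Operator monotone
functions and L\"owner functions of several variables, {\it Ann. of Math.}
{\bf 176} (2012), 1783--1826.

\bibitem{AT} W.~N.~Anderson, Jr. and G.~E.~Trapp, Shorted operators II,
{\it SIAM J. Appl. Math.} {\bf 28} (1975), 60--71.

\bibitem{Be} M.~F.~Bessmertny\u{\i}, On realizations of rational matrix functions
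of several complex variables, {\it Oper. Theory Adv. Appl.} {\bf 134} (2002),
157--185.

\bibitem{Ha} F.~Hansen, An operator inequality, {\it Math. Ann.} {\bf 246}
(1980), 249--250.

\bibitem{HK} F.~Hiai and H.~Kosaki, Connections of unbounded operators and some
related topics: von Neumann algebra case, arXiv preprint, January 2021.

\bibitem{Hi} D.~Hilbert, \"Uber die Darstellung definiter Formen als Summe von
Formenquadraten, {\it Math. Ann.} {\bf 32} (1888), 342--350.

\bibitem{KV} D.~S.~Kalyuzhny\u{\i}-Verbovetzki\u{\i}, On the Bessmertny\u{\i}
class of homogeneous positive holomorphic functions of several variables,
{\it Oper. Theory Adv. Appl.} {\bf 149} (2004), 255--289.

\bibitem{Kn} G.~Knese, Rational inner functions in the Schur-Agler class of the
polydisk, {\it Publ. Mat.} {\bf 55} (2011), 343--357.

\bibitem{KA} F.~Kubo and T.~Ando, Means of positive linear operators,
{\it Math. Ann.} {\bf 246} (1980), 205--224.

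\bibitem{Ku} M.~Kummer, Determinantal representations and B\'ezoutians,
{\it Math. Z.} {\bf 285} (2017), 445--459.

\bibitem{KPV} M.~Kummer, D.~Plaumann and C.~Vinzant, Hyperbolic polynomials,
interlacers, and sums of squares, {\it Math. Program.} {\bf 153} (2015),
223--245.

\bibitem{Lo} K.~L\"owner, \"Uber monotone Matrixfunktionen, {\it Math. Z.}
{\bf 38} (1934), 177--216.

\bibitem{Pal} M.~P\'alfia, Analytic lifts of operator concave functions,
{\it Adv. Math.} {\bf 408} (2022).

\bibitem{Pas} J.~E.~Pascoe, Note on L\"owner's theorem on matrix monotone
functions in several commuting variables of Agler, McCarthy and Young,
{\it Monatsh. Math.} {\bf 189} (2019).

\bibitem{PT} J.~E.~Pascoe and R.~Tully-Doyle, Free Pick functions:
representations, asymptotic behavior and matrix monotonicity in several
noncommuting variables, {\it J. Funct. Anal.} {\bf 273} (2017), 283--328.

\bibitem{Ro} R.~M.~Robinson, Some definite polynomials which are not sums of
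squares of real polynomials, in {\it Selected Questions of Algebra and Logic},
Nauka, Novosibirsk, 1973, 264--282.

\end{thebibliography}

\end{document}
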